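\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{\mathrm{cov}}

\title{Almost Envy-free Allocation over Time for Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In temporal fair division, a known sequence of indivisible goods is allocated irrevocably, and the allocation should be fair after every arrival. Envy-freeness up to one good (EF1) can be impossible with three agents, and the known substitutes weaken as the instance grows. Our main result is a guarantee that does not weaken. For every $\eps\in(0,1)$ there is $k=O(\eps^{-8})$ such that every instance with additive valuations has a complete allocation with the following property. At every time, each agent's value for her own bundle, plus $\eps$ times her value for the best good so far, is at least $1-\eps$ times her value for any other bundle with $k$ goods removed. The number $k$ does not depend on the number of agents, the number of goods, or the values. The proof uses a market in which goods are paid for with waiting time. The same market shows that every instance admits \emph{exact} EF1 at all times once its agents and goods are suitably replicated. Without replication, we show that exact EF1 can fail even when all agents rank the goods identically, which answers a question of Cookson, Ebadian and Shah.
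\end{abstract}

\section{Introduction}\label{sec:intro}

Many resources are handed out according to a schedule: deliveries to food banks, shifts to workers, or machine time to research groups. The planner often knows the whole schedule in advance. The recipients, however, judge it as it unfolds, and a promise that things will even out is of little use to someone who is far behind today. This leads to \emph{temporal fair division}~\cite{He,Elkind,Cookson}, which asks for a single allocation whose every prefix is fair.

For a single prefix, the number of agents is irrelevant: an allocation that is envy-free up to one good (EF1) exists for any number of them~\cite{Lipton,Budish}. Over time the picture is different. The existing guarantees for general additive valuations deteriorate with the number of agents $n$ or the number of goods $m$. We ask whether this is unavoidable, or whether envy can be controlled at all times by a guarantee that is independent of the size of the instance.

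\subsection{Allocation over time}

Goods arrive one at a time, and each must be given permanently to some agent. Nothing may be discarded. All values are known at the outset, so the difficulty is not a lack of information. It is that the allocations of the prefixes must be nested. In particular, we cannot repair envy at a late time by exchanging bundles, as in~\cite{Lipton}, because the exchange also alters every earlier prefix.

\subsection{Fairness notions}

An allocation is \emph{temporally EF1} (TEF1) if every prefix is EF1. He et al.~\cite{He} showed that TEF1 can be achieved for two agents but not for three, so some relaxation is needed. The literature offers three standard ones. We may discount the envied bundle by a factor $\alpha$, remove $k$ goods from it instead of one, or credit the envious agent with an extra good~\cite{BK}.

We use all three. An allocation is \emph{$(\eps,k)$-TEF} if at every time envy disappears after removing $k$ goods, discounting by $1-\eps$, and crediting an $\eps$ fraction of the best good so far. The credit only matters while an agent's entire bundle is worth less to her than some single good. At all other times she is $(1-2\eps)$-EF$k$ in the usual sense.

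\subsection{Our results}

\paragraph{A guarantee independent of the instance.}
Our main result is that $(\eps,k)$-TEF allocations always exist with $k=O(\eps^{-8})$ (Theorem~\ref{thm:main}). We know of no earlier envy guarantee for all prefixes and all additive valuations whose parameters are independent of both $n$ and $m$. For values in $[0,1]$, the theorem implies that each agent always has at least $1-\eps$ times the value of any other bundle, minus a constant that depends only on $\eps$.

The theorem is an existence result, and we do not give a polynomial-time algorithm. It also does not decide whether exact EF$k$ is achievable at all times for a constant $k$. Our proof needs both the discount and the credit.

\paragraph{A counterexample.}
Cookson et al.~\cite{Cookson} left open whether TEF1 is achievable when all agents order the goods in the same way. We show that it is not, even for three agents (Theorem~\ref{thm:order}).

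\paragraph{Beyond approximation.}
The impossibility of TEF1 turns out to be a small-market phenomenon. Every instance has a number $q$ such that replacing each agent and each good by $q$ copies yields an instance with an exact TEF1 allocation (Theorem~\ref{thm:large}). This does not follow from equal division, since there are $nq$ agents and only $q$ copies of each good.

\subsection{Related work}

We draw on two lines of research: fair division over time, and markets with artificial prices.

\subsubsection{Fair division over time}

After the work of He et al.~\cite{He}, Elkind et al.~\cite{Elkind} identified restricted classes of valuations that admit TEF1. Cookson et al.~\cite{Cookson} studied how cumulative fairness interacts with fairness within each day.

\paragraph{General additive valuations.}
The closest work is by Chen~\cite{Chen}, who obtains $1/(n-1)$-approximate TEF1 in polynomial time, together with temporal proportionality up to one good. Chen writes the value of a good as charges accumulated while the good is active, plus a residual. Our Lemma~\ref{lem:cheap} uses the same kind of accounting. In~\cite{Chen} each agent has her own active goods, whereas our active periods are common to all agents and are set by a market. This is what removes the dependence on $n$. Manurangsi and Suksompong~\cite{MS} obtain exact EF$c$ guarantees for all prefixes by first treating dyadic intervals of the sequence. Neither of these results implies ours, and ours implies neither of them.

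\paragraph{Online allocation.}
When the future is unknown, envy must grow with time against an adaptive adversary~\cite{Benade}. For a fixed input, Cohen et al.~\cite{Cohen} show that a randomized online rule is $(1-\eps)$-EF$k$ with probability $1-\beta$ for $k=O(\eps^{-1}\log(n/\beta))$. A union bound over prefixes then gives a temporal guarantee with $k=O(\eps^{-1}\log(nm))$.

\subsubsection{Markets with artificial prices}

Equal budgets are a classical route to envy-freeness~\cite{Varian,HZ,Budish}, and nearly equal spending certifies EF1~\cite{BKV}. We replace the budget by a capacity at each moment of time, and prove that an equilibrium exists by the standard fixed-point argument~\cite{AD}. Our rounding starts from the slot construction of Shmoys and Tardos~\cite{ST}.

\medskip
Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:counter} gives the counterexample for identical orderings, and Section~\ref{sec:large} treats replicated instances.

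\section{Model}\label{sec:model}

There are agents $[n]=\{1,\dots,n\}$ and goods $1,\dots,m$, which arrive in this order. Agent $i$ has value $v_i(g)\ge0$ for good $g$, and $v_i(B)=\sum_{g\in B}v_i(g)$. An \emph{allocation} $X$ is a partition $(X_1,\dots,X_n)$ of $[m]$. We write $X_i^t=X_i\cap[t]$ and $M_i(t)=\max_{g\le t}v_i(g)$.

\begin{definition}
An allocation is \emph{TEF1} if for all $t,i,j$ there is $B\subseteq X_j^t$ with $|B|\le1$ and $v_i(X_i^t)\ge v_i(X_j^t\setminus B)$.
\end{definition}

\begin{definition}
An allocation is \emph{$(\eps,k)$-TEF} if for all $t,i,j$ there is $B\subseteq X_j^t$ with $|B|\le k$ and
\[
v_i(X_i^t)+\eps M_i(t)\ \ge\ (1-\eps)\,v_i(X_j^t\setminus B).
\]
\end{definition}

If $v_i(X_i^t)\ge M_i(t)$, this inequality gives $v_i(X_i^t)\ge(1-2\eps)v_i(X_j^t\setminus B)$. Otherwise $i$'s best good in $[t]$ lies outside her bundle, and adding it to her bundle gives the same conclusion.

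\subsection{Windows and tracks}

We place the arrival of good $g$ at the point $g-1$ of the real line. A \emph{window} for $g$ is an interval $I_g=[g-1,e_g)$, where $e_g\ge g-1$. The \emph{load} of a set of goods is the largest number of their windows that share a point. A \emph{track} is a set with load at most one.

We use two standard facts about intervals. First, a set with load at most an integer $L$ can be split into $L$ tracks. Second, suppose weights $z_g\in[0,1]$ satisfy $\sum_{g:\,y\in I_g}z_g\le1$ at every point $y$. Then some random track contains each $g$ with probability $z_g$. Both facts follow from the total unimodularity of interval matrices~\cite{Schrijver}.

Windows are useful because a bundle with small load cannot be envied much.

\begin{lemma}\label{lem:cheap}
Let $A$ have load at most $L$, and let $\nu$ be a measure with $v_i(g)\le\nu(I_g)$ for all $g\in A$. For each $t\in[m]$, we can remove at most $L$ goods from $A\cap[t]$ so that the rest has value at most $L\,\nu([0,t))$ to agent $i$.
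\end{lemma}

\begin{proof}
Remove the goods whose windows contain the point $t$. The remaining windows lie in $[0,t)$ and cover each point at most $L$ times.
\end{proof}

\section{Approximate envy-freeness for any number of agents}\label{sec:main}

This section proves our main result.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is an integer $k=O(\eps^{-8})$ such that every instance has an $(\eps,k)$-TEF allocation.
\end{theorem}

Section~\ref{sec:setup} describes the construction, and Section~\ref{sec:intuition} explains the ideas behind it. Sections~\ref{sec:eq}--\ref{sec:final} contain the proof.

\subsection{Algorithm setup}\label{sec:setup}

\begin{definition}\label{def:eq}
Let $G\subseteq[m]$ and let $c$ be a positive integer. A \emph{$c$-equilibrium} for $G$ consists of windows $I_g$, shares $x_{ig}\ge0$, and measures $\mu_i$ on $[0,\infty)$ with bounded densities. Writing $F_i(y)=\mu_i([0,y))$, we require the following for all agents $i$ and goods $g\in G$.
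\begin{enumerate}
\item[(E1)] $\sum_j x_{jg}\le1$, with equality if $I_g$ is nonempty.
\item[(E2)] $v_i(g)\le\mu_i(I_g)$, with equality if $x_{ig}>0$.
\item[(E3)] $\sum_{h:\,y\in I_h}x_{ih}\le c+1$ at every point $y$.
\item[(E4)] $\sum_h x_{ih}\,\mu_i(I_h\cap[0,t))=cF_i(t)$ for every $t\in[m]$.
\end{enumerate}
\end{definition}

By (E1) and (E3), the whole set $G$ has load at most $n(c+1)$. Lemma~\ref{lem:eq} will show that equilibria always exist. For the rest of this section, fix
\[
\eta=\frac{\eps}{10},\qquad \delta=\frac{\eta^2}{12},\qquad c=\Big\lceil\frac{1000}{\delta^2\eta^3}\Big\rceil,\qquad L=(1+3\eta)c,\qquad R=2\Big\lceil\frac1\eta\Big\rceil .
\]
Most of the work goes into the following rounding lemma.

\begin{lemma}\label{lem:round}
Given a $c$-equilibrium for $G$, there are disjoint sets $T_1,\dots,T_n\subseteq G$, each with load at most $L$, such that for all $i$ and all $t\in[m]$,
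\[
v_i(T_i\cap[t])+\frac{M_i(t)}{c}\ \ge\ (1-4\eta)\,cF_i(t).
\]
\end{lemma}

These sets need not cover $G$. Algorithm~\ref{alg} therefore applies the lemma $R$ times and then distributes what is left. Its stages are all part of the planning, and each stage ranges over the entire time horizon.

\begin{algorithm}[htb]
\caption{An $(\eps,k)$-TEF allocation.}\label{alg}
\begin{algorithmic}[1]
\State $G\gets[m]$, and $X_i\gets\emptyset$ for all $i$
\For{$r=1,\dots,R$}
\State choose a $c$-equilibrium for $G$, with windows $I^r_g=[g-1,e^r_g)$ and measures $\mu^r_i$
\State obtain $T^r_1,\dots,T^r_n$ from Lemma~\ref{lem:round}
\State move each $T^r_i$ from $G$ to $X_i$
\EndFor
\State for $g\in G$, let $I^*_g=[g-1,e^*_g)$, where $e^*_g$ is the $(R/2)$th smallest of $e^1_g,\dots,e^R_g$
\State split $G$ into $2n(c+1)$ tracks for the windows $I^*_g$, and give $2(c+1)$ tracks to each agent
\end{algorithmic}
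\end{algorithm}

\subsection{Proof intuition}\label{sec:intuition}

\paragraph{Prices are waiting times.}
Each agent has $c$ units of capacity, and buying good $g$ occupies one unit throughout $I_g$. Popular goods get long windows. The measure $\mu_i$ is agent $i$'s shadow value for capacity. By time $t$, her fractional bundle is worth at least $cF_i(t)$. By Lemma~\ref{lem:cheap}, \emph{any} bundle with load about $c$ is worth at most about $cF_i(t)$ to her, apart from about $c$ goods. We therefore never compare two agents directly, and no union bound over agents is needed.

\paragraph{Rounding.}
We round separately within each class of windows of equal length. There may be arbitrarily many classes, so the errors can pile up at some points. However, errors at different lengths are nearly orthogonal, so overloaded points are rare. We then drop the goods whose windows spend too long at such points. For this to remove every overload, windows that intersect must intersect substantially. We arrange this beforehand by slightly stretching each agent's clock.

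\paragraph{Leftover goods.}
The dropped goods still have to go to someone. Dealing them out after one stage could double the value of another agent's bundle. After $R$ stages, the median windows still have load $O(nc)$, but each agent has now been served $R$ times. The leftover goods then add only an $O(1/R)$ fraction.

\subsection{The market has an equilibrium}\label{sec:eq}

\begin{lemma}\label{lem:eq}
A $c$-equilibrium exists for every $G\subseteq[m]$ and every positive integer $c$.
\end{lemma}

\begin{proof}
Let $\bar e=m+1+\max_{i,g}v_i(g)$, and restrict each $e_g$ to $[g-1,\bar e]$. Given the windows, agent $i$ chooses $x_i\in[0,2]^G$ to maximize
\[
\sum_g x_{ig}\big(v_i(g)-|I_g\cap[m,\infty)|\big)
\quad\text{subject to}\quad
\sum_g x_{ig}\,|I_g\cap[s-1,s)|\le c\ \text{ for all }s\in[m],
\]
where $|\cdot|$ denotes length. The feasible set has closed graph. It is also lower hemicontinuous: if each $e_g$ moves by at most $\theta$, a feasible vector stays feasible after scaling by $c/(c+2m\theta)$. By Berge's theorem, the set of optimal vectors is upper hemicontinuous. It is also nonempty and convex.

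Given the shares, an auctioneer chooses the endpoints to maximize $\sum_g e_g(\sum_i x_{ig}-1)$. Kakutani's theorem gives a point at which all these choices are simultaneously optimal.

If $\sum_i x_{ig}>1$, then $e_g=\bar e$. The objective coefficient of $g$ is then negative for every agent, so nobody buys $g$, a contradiction. If $\sum_i x_{ig}<1$, then $e_g=g-1$. This proves (E1).

In particular, the bounds $x_{ig}\le2$ are slack, so $x_i$ is optimal for the linear program without them. Take an optimal dual solution. Let $\mu_i$ have the dual variable of constraint $s$ as its density on $[s-1,s)$, and density $1$ on $[m,\infty)$. Dual feasibility and complementary slackness for the goods give (E2). Complementary slackness for the constraints $s\le t$ gives (E4).

For (E3), let $y\in[s-1,s)$ with $s\le m$. A window containing $y$ either belongs to good $s$ or contains all of $[s-2,s-1)$. The total share of such goods is thus at most $1+c$. A window containing a point $y\ge m$ contains $[m-1,m)$, so there the total is at most $c$.
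\end{proof}

\subsection{Each agent can stretch her clock cheaply}\label{sec:stretch}

We now begin the proof of Lemma~\ref{lem:round}. Fix a $c$-equilibrium and an agent, and omit her index. Let $H$ be the set of goods with $x_g>0$ and $v(g)>0$. For $g\in H$, (E2) gives $v(g)=F(e_g)-F(g-1)$. Put $b_g=\lceil e_g\rceil\ge g$. For $h\ge g$, the arrival point $h-1$ lies in $I_g$ exactly when $h\le b_g$.

The agent's new clock runs according to $F$, with a pause $p_h\ge0$ inserted just before the arrival of each $h\in[m]$. Let $P_h=p_1+\dots+p_{\min(h,m)}$, with $P_0=0$. On this clock, $h$ arrives at
\[
a_h=F(h-1)+P_h .
\]
For $g\in H$, let $d_g=v(g)+P_{b_g}-P_g$. Let $\ell_g$ be the least integer power of $1+\delta$ that is at least $(1+\delta)d_g$. The \emph{stretched window} of $g$ is $J_g=[a_g,a_g+\ell_g)$, and its \emph{tail} is $[a_g+d_g,a_g+\ell_g)$. We record that
\begin{equation}\label{eq:tail}
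a_g+d_g=F(e_g)+P_{b_g},\qquad \ell_g\le(1+\delta)^2d_g,\qquad \frac{\delta\ell_g}{2}\le\ell_g-d_g\le3\delta d_g .
\end{equation}

We choose the pauses in order. Once $p_1,\dots,p_{h-1}$ are fixed, $J_g$ is determined for every $g\in H$ with $b_g<h$. Let $w_h=F(h-1)+P_{h-1}$. Let $a_h$ be the least $y\ge w_h$ such that
\begin{equation}\label{eq:pause}
\sum_{g\in H:\ b_g<h,\ a_g+\ell_g>y}x_g\ \le\ \eta c,
\end{equation}
and set $p_h=a_h-w_h$. Then $0=a_1\le a_2\le\dots\le a_m$. Define $N_x(y)=\sum_{g\in H:\,y\in J_g}x_g$.

\begin{lemma}\label{lem:stretch}
We have $N_x(y)\le(1+2\eta)c\le 2c$ for all $y\ge 0$, and $P_h\le\eta F(h-1)$ for all $h\ge1$.
\end{lemma}

\begin{proof}
Given $y$, let $h$ be the largest index with $a_h\le y$. Only goods $g\le h$ contribute to $N_x(y)$. Those with $b_g<h$ contribute at most $\eta c$, by \eqref{eq:pause}. Those with $b_g\ge h$ have $h-1\in I_g$, so they contribute at most $c+1$, by (E3). The first claim follows because $\eta c\ge1$.

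For the second claim we may assume $h\le m$. The intervals $[w_j,a_j)$ for $j\le h$ are disjoint and have total length $P_h$. Take $y\in[w_j,a_j)$. The goods with $b_g<j$ and $a_g+\ell_g>y$ have total share greater than $\eta c$. Each of them has $a_g+d_g\le w_j\le y$ by \eqref{eq:tail}, so $y$ lies in its tail. Integrating over all such $y$ gives
\[
\eta c\,P_h\le\sum_{g\in H:\,b_g<h}x_g(\ell_g-d_g)\le3\delta\sum_{g\in H:\,b_g<h}x_gd_g\le3\delta\cdot2c\,a_h .
\]
The last step holds because each interval $[a_g,a_g+d_g)$ in the sum lies in $J_g\cap[0,a_h)$. Hence $P_h\le\frac\eta2\big(F(h-1)+P_h\big)$, which implies the claim.
\end{proof}

\subsection{The rounded bundles are rarely overloaded}\label{sec:match}

Carry out the construction above for every agent. A \emph{class} of agent $i$ is the set of goods in her set $H_i$ that have a given stretched length. We order each class by arrival.

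\begin{lemma}\label{lem:match}
There are disjoint sets $S_i\subseteq H_i$ such that every prefix $Q$ of every class of every agent $i$ satisfies
\[
-2\ \le\ |S_i\cap Q|-\sum_{g\in Q}x_{ig}\ \le\ 0 .
\]
\end{lemma}

\begin{proof}
For each class, lay its shares end to end on a line, starting from $0$. Create a \emph{slot} for each unit interval $[u-1,u)$, with integer $u\ge2$, that is completely filled. Join the slot to the goods whose shares overlap it in positive length.

Every slot contains total share $1$, and by (E1) every good supplies at most $1$ in total. By Hall's theorem, all slots of all agents can be matched to distinct goods. Let $S_i$ consist of the goods matched to $i$'s slots.

Suppose $Q$ has total share $A>0$. The slots $u=2,\dots,\lfloor A\rfloor$ are joined only to goods of $Q$. The slots $u>\lceil A\rceil$ are joined to none of them. Hence $\lfloor A\rfloor-1\le|S_i\cap Q|\le\lceil A\rceil-1$. The empty prefix is trivial.
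\end{proof}

Return to our fixed agent, and let $N_S(y)$ be the number of goods $g\in S$ with $y\in J_g$. For $Z>0$ and a class length $\ell$, let $C_\ell$ be the set of goods in that class with $a_g<Z$. Define
\[
D_\ell(y)=\sum_{g\in C_\ell:\,a_g\le y}(\mathbf 1_{g\in S}-x_g),\qquad
E_\ell(y)=\sum_{g\in C_\ell:\,y\in J_g}(\mathbf 1_{g\in S}-x_g)=D_\ell(y)-D_\ell(y-\ell).
\]
By Lemma~\ref{lem:match}, $D_\ell$ takes values in $[-2,0]$, and it vanishes on negative numbers. On $[0,Z)$ we have $N_S-N_x=\sum_\ell E_\ell$. For any $y<y'$,
\begin{equation}\label{eq:cancel}
\int_y^{y'}E_\ell=\int_{y'-\ell}^{y'}D_\ell-\int_{y-\ell}^{y}D_\ell\ \in\ [-2\ell,2\ell].
\end{equation}
Let $\Omega=\{y:N_S(y)>L\}$ be the set of overloaded points.

\begin{lemma}\label{lem:rare}
For every $Z>0$,
\[
|\Omega\cap[0,Z)|\le\frac{64Z}{\delta\eta^2c}
\qquad\text{and}\qquad
\int_{\Omega\cap[0,Z)}N_S\le\frac{192Z}{\delta\eta^2}.
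\]
\end{lemma}

\begin{proof}
If $\ell>Z$, then $E_\ell=D_\ell\le0$ on $[0,Z)$. Thus $N_S-N_x\le E$ on $[0,Z)$, where $E=\sum_{\ell\le Z}E_\ell$.

Let $A_\ell=\sum_{g\in C_\ell}x_g$. The function $E_\ell$ is a combination of indicators of intervals. By Lemma~\ref{lem:match}, the absolute values of its coefficients sum to at most $2A_\ell$. Applying \eqref{eq:cancel} on each of these intervals gives $|\int E_\ell E_{\ell'}|\le4A_\ell\ell'$. Class lengths are powers of $1+\delta$, so $\sum_{\ell'\le\ell}\ell'\le2\ell/\delta$. Therefore
\[
\int_{\mathbb R}E^2\le2\sum_{\ell\le Z}\sum_{\ell'\le\ell}4A_\ell\ell'\le\frac{16}{\delta}\sum_{\ell\le Z}A_\ell\,\ell\le\frac{16}{\delta}\int_0^{2Z}N_x\le\frac{64cZ}{\delta}.
\]
On $\Omega\cap[0,Z)$ we have $E>\eta c$, by Lemma~\ref{lem:stretch} and the choice of $L$. This gives the first bound. On the same set, $N_S\le2c+E\le3E^2/(\eta^2c)$, which gives the second.
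\end{proof}

\subsection{Trimming preserves most of the value}\label{sec:trim}

\emph{Drop} each good $g\in S$ with $|J_g\cap\Omega|\ge\delta\ell_g/2$, and let $T$ be the set of remaining goods.

\begin{lemma}\label{lem:load}
With respect to the original windows $I_g$, the set $T$ has load at most $L$.
\end{lemma}

\begin{proof}
Suppose that more than $L$ goods of $T$ have windows with a common point, and let $h$ be the latest of these goods. Each of them satisfies $g\le h\le b_g$, and so $a_g\le a_h\le a_g+d_g$ by \eqref{eq:tail}.

Among them, choose the good $g$ whose stretched window ends first. Its tail lies in all of their stretched windows, and hence in $\Omega$. By \eqref{eq:tail} the tail has length at least $\delta\ell_g/2$. So $g$ was dropped, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
The sets $T_i$ are disjoint, and Lemma~\ref{lem:load} bounds their loads. Fix an agent and a time $t$. The required inequality is trivial if $M(t)\ge c^2F(t)$, so assume $M(t)<c^2F(t)$.

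Let $Y=F(t)+P_t$, so that $0<Y\le(1+\eta)F(t)$. Define the \emph{coverage} of $g\in H$ by $\cov(g)=|J_g\cap[0,Y)|$. It is zero for $g>t$. We bound the coverage of $x$, $S$ and $T$ in turn, and then convert coverage into value.

\textbf{Step 1: the fractional bundle.} For $g\in H$ with $g\le t$,
\[
\cov(g)=\min\{\ell_g,\,Y-a_g\}\ge\min\{v(g),\,F(t)-F(g-1)\}=\mu(I_g\cap[0,t)).
\]
Goods outside $H$ contribute nothing to the sum in (E4). Thus $\sum_{g\in H}x_g\cov(g)\ge cF(t)$.

\textbf{Step 2: the loss from rounding.} For $g\in H$ with $g\le t$, Lemma~\ref{lem:stretch} gives
\[
d_g\le v(g)+\eta F(e_g)=v(g)+\eta\big(F(g-1)+v(g)\big)\le(1+2\eta)c^2Y,
\]
so $\ell_g\le2c^2Y$. Take $Z=Y$ in Section~\ref{sec:match}. By \eqref{eq:cancel}, rounding changes the coverage of class $\ell$ by
\[
\int_0^YE_\ell=\int_{Y-\ell}^YD_\ell\ \ge\ -2\min\{\ell,Y\}.
\]
The classes with $\ell\le Y$ lose at most $4Y/\delta$ in total. There are at most $3\ln(2c^2)/\delta$ classes with $Y<\ell\le2c^2Y$, and each loses at most $2Y$. The total loss is at most
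\[
\frac{10\ln(2c^2)}{\delta}\,Y\le\frac{10\sqrt c}{\delta}\,Y\le\eta cY .
\]

\textbf{Step 3: the loss from trimming.} Let $g\in S$ have positive coverage, so that $a_g<Y$. If $\ell_g>Y$, then $J_g\subseteq[0,2\ell_g)$, and Lemma~\ref{lem:rare} gives
\[
|J_g\cap\Omega|\le\frac{128\,\ell_g}{\delta\eta^2c}<\frac{\delta\ell_g}{2}.
\]
Such a good is not dropped. Every dropped good with positive coverage therefore has $J_g\subseteq[0,2Y)$. By the dropping rule and Lemma~\ref{lem:rare}, the total length of these stretched windows is at most
\[
\frac2\delta\int_{\Omega\cap[0,2Y)}N_S\le\frac{768Y}{\delta^2\eta^2}\le\eta cY .
\]
Steps 1--3 give $\sum_{g\in T}\cov(g)\ge cF(t)-2\eta cY$.

\textbf{Step 4: from coverage to value.} Every $g\in T\cap[t]$ satisfies
\[
v(g)\ \ge\ (1+\delta)^{-2}\cov(g)-\big(P_{\min(b_g,t)}-P_g\big).
\]
If $b_g\le t$, this follows from $d_g\ge(1+\delta)^{-2}\ell_g$. If $b_g>t$, it follows from
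\[
v(g)\ge F(t)-F(g-1)=(Y-a_g)-(P_t-P_g).
\]
Sum over $g\in T\cap[t]$. A pause $p_h$ with $h\le t$ is subtracted only for goods with $h-1\in I_g$, so it is subtracted at most $L$ times, by Lemma~\ref{lem:load}. Using $\eta\le1/10$ and $P_t\le\eta F(t)$, we obtain
\[
v(T\cap[t])\ge(1+\delta)^{-2}\big(cF(t)-2\eta cY\big)-LP_t\ge(1-2\delta-2.2\eta-1.3\eta)\,cF(t)\ge(1-4\eta)\,cF(t).\qedhere
\]
\end{proof}

\subsection{Combining the stages}\label{sec:final}

\begin{lemma}\label{lem:median}
The goods left after stage $R$ have load at most $2n(c+1)$ with respect to the windows $I^*_g$. Each of them satisfies $v_i(g)\le\frac2R\sum_{r=1}^R\mu_i^r(I^*_g)$ for every agent $i$.
\end{lemma}

\begin{proof}
A leftover good takes part in all $R$ equilibria. We have $I^*_g\subseteq I^r_g$ for at least $R/2$ stages, and each stage has load at most $n(c+1)$. Counting pairs of a good and a stage at any point gives the first claim. We also have $I^r_g\subseteq I^*_g$ for at least $R/2$ stages. In each of these, $v_i(g)\le\mu^r_i(I^*_g)$ by (E2), which gives the second claim.
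\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:eq}, \ref{lem:round} and~\ref{lem:median}, Algorithm~\ref{alg} is well defined and allocates every good. Fix $i,j,t$, and let $\Phi=\sum_{r=1}^R\mu^r_i([0,t))$. Summing Lemma~\ref{lem:round} over the stages and using $R/c\le\eps$, we get
\[
v_i(X_i^t)+\eps M_i(t)\ \ge\ (1-4\eta)\,c\,\Phi .
\]

Now apply Lemma~\ref{lem:cheap} to each $T^r_j$, with the measure $\mu_i^r$. Apply it also to the leftover goods of agent $j$, with the windows $I_g^*$ and the measure $\frac2R\sum_r\mu^r_i$. Together these applications remove a set $B\subseteq X_j^t$ of at most $k=\lceil RL\rceil+2(c+1)$ goods, and
\[
v_i(X_j^t\setminus B)\ \le\ L\Phi+\frac{4(c+1)}{R}\Phi\ \le\ (1+6\eta)\,c\,\Phi .
\]
Since $(1-4\eta)/(1+6\eta)\ge1-10\eta=1-\eps$, the allocation is $(\eps,k)$-TEF. Finally, $c=O(\eps^{-7})$ and $R=O(\eps^{-1})$, so $k=O(\eps^{-8})$.
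\end{proof}

\section{A counterexample for identical orderings}\label{sec:counter}

One might hope that no relaxation is needed when all agents have the same weak ordering of the goods. Cookson et al.~\cite{Cookson} list this case as open. We settle it by padding a general counterexample with goods of common value. Teh~\cite{Teh} uses padding of this kind for chores.

\begin{theorem}\label{thm:order}
There is an instance with three agents and identical orderings that has no TEF1 allocation.
\end{theorem}

\begin{proof}
He et al.~\cite[Theorem 4.2]{He} give an instance with three agents and additive valuations $v_i$ that has no TEF1 allocation. Each of its finitely many allocations fails through strict inequalities. After a small perturbation we may therefore assume that all values are positive.

Replace each good $g$ by a \emph{round} of three goods. The first is worth $W_g+v_i(g)$ to agent $i$, and the other two are worth $W_g$ to everyone. Choose $W_g$ larger than any agent's total value for all earlier rounds. Every agent ranks the first good of a round above the other two, which are tied, and ranks all three above every earlier good. The orderings are thus identical.

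Suppose the new instance has a TEF1 allocation. If some agent received two goods from round $g$, another agent would have none from that round at the time. She would value the first agent's bundle at $W_g$ or more even after removing a good, and her own bundle at less. Hence each agent receives exactly one good per round.

Give each original good $g$ to the agent $j$ who receives the first good of round $g$. When that good arrives, everyone considers it the best good in $j$'s bundle. By EF1, nobody envied $j$ before the round. The terms $W_1,\dots,W_{g-1}$ appear equally in all bundles, so nobody envies $j$ in the induced allocation of the original goods $1,\dots,g-1$.

Thus every original good goes to an unenvied agent. Removing the latest good of any bundle then removes all envy toward it, as in~\cite{Lipton}. The induced allocation is TEF1, a contradiction.
\end{proof}

\section{Beyond approximation}\label{sec:large}

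The \emph{$q$-replica} of an instance has $q$ copies of each agent and replaces each good by $q$ consecutive copies. Goods still arrive one at a time, and fairness is required after each arrival. In a replica, different copies of an agent can follow different tracks of her fractional bundle. This avoids the losses of Section~\ref{sec:main} entirely.

\begin{theorem}\label{thm:large}
For every instance there is a positive integer $q_0$ such that, for every positive multiple $q$ of $q_0$, the $q$-replica has a TEF1 allocation.
\end{theorem}

\begin{proof}
Goods that nobody values can be assigned arbitrarily, so assume there are none. For a positive integer $K$, form an auxiliary instance with the original $n$ agents and $K$ consecutive copies of each good. Index its goods by $1,\dots,Km$, and take a $K$-equilibrium using Lemma~\ref{lem:eq}. By (E2) all windows are nonempty, so by (E1) all goods are fully sold. Let $V_i$ be $i$'s total value for the original goods. Properties (E2) and (E4) give $F_i(Km)\le V_i$.

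\textbf{Claim 1: tracks have boundedly many compositions.} Let $Z$ be a track, let $t\in[Km]$, and let $Z'$ be $Z\cap[t]$ without its latest good. The windows of $Z'$ are disjoint and lie in $[0,t-1)$. By (E2),
\begin{equation}\label{eq:upper}
v_i(Z')\le F_i(t-1)\qquad\text{for every agent }i.
\end{equation}
If $Z$ contains $r$ copies of an original good $g$, it follows that $(r-1)v_i(g)\le V_i$ for every $i$. Some agent values $g$, so $r\le D$ for a constant $D$ that is independent of $K$. The \emph{composition} of a track, meaning its vector of copy counts, thus lies in the finite set $\Gamma=\{0,\dots,D\}^m$.

Choose $\gamma>0$ smaller than every positive difference between one agent's values for two elements of $\Gamma$. Call a track \emph{full for $i$} if all its goods have $x_{ig}>0$ and its windows cover $[0,Km)$ except for a set of $\mu_i$-measure at most $\gamma$. By (E2), such a track $Z$ satisfies
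\begin{equation}\label{eq:lower}
v_i(Z\cap[t-1])\ge F_i(t-1)-\gamma\qquad\text{for every }t\in[Km].
\end{equation}

\textbf{Claim 2: for large $K$, full tracks clear the market exactly.} By (E3), there is a random track $Z_i$ that contains each good $g$ with probability $x_{ig}/(K+1)$. By (E4), the expected $\mu_i$-measure that it leaves uncovered in $[0,Km)$ is
\[
\frac{F_i(Km)}{K+1}\le\frac{V_i}{K+1}.
\]
By Markov's inequality, $Z_i$ is full for $i$ with probability tending to $1$ as $K\to\infty$. The expected compositions of $Z_1,\dots,Z_n$ sum to $\frac{K}{K+1}\mathbf 1$, where $\mathbf 1$ is the all-ones vector.

Let $\Gamma_i\subseteq\Gamma$ be the set of compositions of tracks that are full for $i$, and let $\Pi_K=\sum_i\operatorname{conv}(\Gamma_i)$. Conditioning each $Z_i$ on being full shows that the distance from $\mathbf 1$ to $\Pi_K$ tends to $0$. Only finitely many polytopes can occur as $\Pi_K$, and all are closed. Hence $\mathbf 1\in\Pi_K$ for some $K$, which we now fix.

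\textbf{The allocation.} There are probability vectors $(\lambda_{iz})_{z\in\Gamma_i}$ with $\sum_{i,z}\lambda_{iz}z=\mathbf 1$. This linear system has integer coefficients, so we may take the $\lambda_{iz}$ rational. Let $q_0$ be a common denominator, and let $q$ be a multiple of it.

Assign to $q\lambda_{iz}$ copies of agent $i$ a track that is full for $i$ and has composition $z$. Together the $nq$ agents request exactly $q$ copies of each original good. Label each request by its index in the auxiliary instance. Serve the requests in order of their labels, breaking ties arbitrarily. This allocates the goods of the $q$-replica in their order of arrival.

Consider the moment after a request with label $t$ is served. An agent with track $Z$ holds either $Z\cap[t-1]$ or $Z\cap[t]$. By \eqref{eq:lower}, a copy of agent $i$ values her own bundle at $F_i(t-1)-\gamma$ or more. By \eqref{eq:upper}, she values any other bundle, without its latest good, at $F_i(t-1)$ or less. Both sets have compositions in $\Gamma$. By the choice of $\gamma$, the first value is at least the second. The allocation is therefore TEF1.
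\end{proof}

\section{Conclusion}\label{sec:conclusion}

Pricing goods by waiting time gives an envy guarantee at every prefix whose parameters do not depend on the instance (Section~\ref{sec:main}). Exact TEF1 can fail even under identical orderings (Section~\ref{sec:counter}), but it is always restored by a suitable replication (Section~\ref{sec:large}).

The main remaining question is whether the two $\eps$ terms in Theorem~\ref{thm:main} can be removed while $k$ stays constant. The credit enters at a single place in the proof of Lemma~\ref{lem:round}, when one good is worth far more than the agent's level $F_i(t)$. It would also be useful to find these allocations in polynomial time, and to bound the replication factor in Theorem~\ref{thm:large}.

\end{document}
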